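\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Reverse Littlewood--Paley beyond the critical exponent]{Reverse Littlewood--Paley inequalities beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{abstract}
Carbery asked whether, for $q>2n/(n-1)$, the sphere in $\R^n$ satisfies a reverse
Littlewood--Paley inequality in $L^q(\ell^r)$ with $r'=q(n-1)/n$. We show that this fails,
by a power of the scale, for every $n\geq 3$ and every such finite $q$. We also find the true
order of the exponent for large $q$, allowing arbitrarily small power losses: the largest possible
value of $q-r'$ is comparable to $q^{3-n}$, whereas the proposed value was $q/n$.
\end{abstract}

\maketitle

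\section{Introduction}

\noindent
Fix $n\geq2$ and a small number $\delta>0$. Let $\Omega$ be a $\delta^{1/2}$-separated subset of
$\mathbb{S}^{n-1}$, and for $\alpha\in\Omega$ let $f_\alpha$ be a Schwartz function with Fourier support in
$$E_\alpha=\{\xi\in\R^n:\ \big||\xi|-1\big|\leq\delta,\ |\xi-\alpha|\leq\delta^{1/2}\}.$$
Given $2\leq q<\infty$, we ask for which $r\leq 2$ the inequality
\begin{equation}\label{main}
\Big\|\sum_\alpha f_\alpha\Big\|_{L^q(\R^n)}\leq C_\epsilon\,\delta^{-\epsilon}
\Big\|\Big(\sum_\alpha|f_\alpha|^r\Big)^{1/r}\Big\|_{L^q(\R^n)}
\end{equation}
holds for every $\epsilon>0$, uniformly in $\delta$, $\Omega$ and the $f_\alpha$. Throughout we write $p=r'$.
When $p=q$, \eqref{main} is a form of the Hausdorff--Young inequality and makes no use of curvature
(see \eqref{HY} below). It becomes stronger as $p$ decreases. Since $\#\Omega\lesssim\delta^{-n}$, there is a least
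$p\in[2,q]$ for which it holds, and we call this $p_n(q)$. Thus $q-p_n(q)$ measures what is gained from curvature.

\medskip
\noindent
The critical exponent is $q=2n/(n-1)$. Fefferman \cite{F} proved that $p_2(4)=2$, and
Carbery \cite{C} showed that, in any dimension, the critical inequality with $r=2$ and no loss in $\delta$ leads to
sharp Kakeya, restriction and Bochner--Riesz estimates. Temur \cite{T} has recently deduced from
OpenAI's work on local smoothing that $p_n(q)=2$ for $q\leq 2n/(n-1)$, with a loss which is a power of $\log(1/\delta)$.

\medskip
\noindent
For larger $q$, a wave focusing at a point shows that $p_n(q)\geq q(n-1)/n$, and Carbery asked in \cite{C} whether
\eqref{main} holds, even with $\epsilon=0$, for $p=q(n-1)/n$. This is the exponent obtained by interpolating formally between the
critical inequality and the triangle inequality at $q=\infty$. When the two norms on the right are taken in the
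other order, as in the decoupling theorem of Bourgain and Demeter \cite{BD}, such an interpolation is legitimate.
One might therefore expect Temur's result to settle the question. In fact the answer is negative.

\begin{proposition}\label{fail}
If $n\geq3$ and $2n/(n-1)<q<\infty$, then $p_n(q)>q(n-1)/n$. That is, with $r'=q(n-1)/n$ the best constant in the
reverse Littlewood--Paley inequality grows like a positive power of $1/\delta$.
\end{proposition}

\noindent
When $q$ or $n$ is large, almost nothing of the proposed gain survives.

\begin{proposition}\label{small}
Let $n\geq3$ and $2<q<\infty$, and let $1\leq h\leq n-1$ be an integer with $h(q-2)>4$. Then
$$\frac{q}{p_n(q)}-1\leq\frac2h\left(\frac{4}{h(q-2)}\right)^{\lfloor (n-1)/h\rfloor-1}.$$
\end{proposition}

\noindent
So for each fixed $q>2$ the left side, which was expected to be $1/(n-1)$, is exponentially small in $n$.
For fixed $n$ and $q\geq 7$, taking $h=1$ gives $q-p_n(q)\leq C_nq^{3-n}$. Our main result is that this much is actually gained.

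\begin{proposition}\label{pos}
For $q\geq4$ we have $p_2(q)=q/2$. For $n\geq3$ there are $c_n>0$ and $q_n<\infty$ such that
$p_n(q)\leq q-c_nq^{3-n}$ when $q\geq q_n$. Consequently, for every $n\geq2$ and all sufficiently large $q$,
$$c_n\,q^{3-n}\leq q-p_n(q)\leq C_n\,q^{3-n}.$$
\end{proposition}

\medskip
\noindent
The examples are tensor products of waves in one space variable, with a common time. The first factor
interferes constructively only at rare times. The second consists of a few beams which overlap exactly at those times, and this
makes those times dominate both sides of \eqref{main}. Every further variable allows the device to be repeated.
Products of a travelling wave with a periodic one were used to select times in Bourgain's example for the
Schr\"odinger maximal function \cite{B}.

\medskip
\noindent
The proof of Proposition \ref{pos} removes one variable at a time.
It uses the broad--narrow decomposition of Bourgain and Guth \cite{BG}, the orthogonality of products of caps as in
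\cite{F} and \cite{TVV}, the decoupling theorem \cite{BD}, and Dudley's chaining argument \cite{D}. It does not use \cite{T}
or any of the recent work on local smoothing.

\medskip
\noindent
{\bf Remark.} In \cite{C} the pieces are $S_\alpha f$, where the $S_\alpha$ are smooth multipliers adapted to the caps. This makes no
difference. The proof of Proposition \ref{pos} is unaffected by fixed enlargements of the $E_\alpha$. For the examples, suppose that
the sum of the multipliers is $1$ where $||\xi|-1|\leq\delta/2$. Then $\sum S_\alpha f=f$, each $S_\alpha f$ involves $O(1)$ of our pieces,
and the upper bounds below use only rapidly decaying envelopes of these pieces, which $S_\alpha$ preserves.

\section{Proof of Proposition \ref{fail}}\label{s2}

\noindent
We write $d=n-1$, $e(u)=e^{2\pi iu}$ and
$$\gamma=\frac qr-1 .$$
It is convenient to work in parabolic coordinates $(x,t)\in\R^d\times\R$. Suppose that $v$ runs over a $1$-separated subset
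of $\{|v|\leq R\}$, and that $g_v$ has Fourier support in
\begin{equation}\label{supp}
\{(k,\tau):\ |k-v|\leq 1/2,\ \big|\tau+|k|^2/2\big|\leq1/4\}.
\end{equation}
Let $\delta=cR^{-4}$ with $c$ small. For $\xi=(\delta^{1/2}k,1+\delta\tau)$ we have
$|\xi|^2=1+2\delta(\tau+|k|^2/2)+\delta^2\tau^2$. Hence $e(t)g_v(\delta^{1/2}x,\delta t)$ has Fourier support in $E_\alpha$, where
$\alpha=(\delta^{1/2}v,(1-\delta|v|^2)^{1/2})$, and these points $\alpha$ are $\delta^{1/2}$-separated. So \eqref{main} implies
\begin{equation}\label{model}
\int\Big|\sum_vg_v\Big|^q\lesssim_\epsilon R^\epsilon\int\Big(\sum_v|g_v|^r\Big)^{q/r}.
\end{equation}
Fix a Schwartz function $\phi\geq0$ on $\R$ with $\phi\geq1$ on $[-2,2]$ and with Fourier support in $[-1/(20n),1/(20n)]$.

\medskip
\noindent
For an integer $J\geq 1$ and a real $\beta\geq1$, consider the fan of beams
$$u(x,t)=\sum_{0\leq j<J}e\big(j\beta x-j^2\beta^2t/2\big)\,\phi(x-j\beta t),\qquad x\in\R,$$
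and let $U=(\sum_j\phi(x-j\beta t)^r)^{1/r}$. Since $\int U^r\,dx\lesssim J$ and $U^r\lesssim m(t):=\min\{J,1+(\beta|t|)^{-1}\}$, we have
\begin{equation}\label{fan1}
\int U^q\,dx\lesssim J\,m(t)^\gamma.
\end{equation}
The terms of $u$ have disjoint Fourier supports in $x$. So for $|t|\leq(\beta J)^{-1}$ we have $\int|u|^2dx\approx J$ and
$\int x^2|u|^2dx\lesssim J$. Thus half of the $L^2$ mass lies in a bounded interval, and H\"older's inequality gives
\begin{equation}\label{fan2}
\int|u|^q\,dx\gtrsim J^{q/2}\qquad(|t|\leq(\beta J)^{-1}).
\end{equation}
If $\beta=1$ and $|t|\leq cJ^{-2}$, then $|u|\gtrsim J$ for $|x|\leq c/J$, and so
\begin{equation}\label{fan3}
\int|u|^q\,dx\gtrsim J^{q-1}.
\end{equation}

\begin{proof}
Let $p=q(n-1)/n$ and $s=q/2-1$. Then $s>1/d$ and $\gamma=2s-1/d>s$. Let $N$ be large and let $0<b<2$.
In each of the first $d-1$ variables take the fan with $J=N$ and $\beta=1$. In the last take the fan with
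$J=\lfloor N^b\rfloor$ and $\beta=N^{2-b}$. Multiply these $d$ functions together, and multiply by $\phi(t)$.
Expanding the product gives a sum of functions $g_v$ satisfying \eqref{supp}, with $R\approx N^2$.

\medskip
\noindent
Divide both integrals in \eqref{model} by the number of terms. By \eqref{fan2} and \eqref{fan3}, the times $|t|\leq cN^{-2}$
contribute at least $cN^E$ to the left side, where
$$E=-2+(2d-2+b)s.$$
By \eqref{fan1}, the integral on the right is at most a constant times
$$\int_0^1\min\{N,t^{-1}\}^{(d-1)\gamma}\,\min\big\{N^b,\max\{1,N^{b-2}t^{-1}\}\big\}^\gamma\,dt .$$
The integrand is a power of $t$ between consecutive points of $\{0,N^{-2},N^{-1},N^{b-2},1\}$.
So the integral is $O(N^F\log N)$, where $F$ is the largest of
\begin{gather*}
-2+(d-1+b)\gamma,\qquad -1+\big(d-1+(b-1)_+\big)\gamma,\\
b-2+(d-1)\gamma\min\{1,2-b\},\qquad 0.
\end{gather*}
It suffices to choose $b$ so that $E>F$.

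\medskip
\noindent
If $\gamma\geq1$, take $b=1/\gamma$. Then $F=(d-1)\gamma-1$, and
$$E-F=\frac s\gamma-\frac1d>\frac12-\frac1d\geq0 .$$
If $\gamma<1$, take $b=2-\eta$ with $\eta>0$ small. Since $d\gamma>1$, the second of the four numbers is the largest, so
$F=d\gamma-1-\eta\gamma$. On the other hand $E=d\gamma-1-\eta s$, and $E-F=\eta(\gamma-s)>0$.
\end{proof}

\section{Proof of Proposition \ref{small}}

\noindent
We now use periodic beams, so that they can be made to overlap on a periodic set of times.
Let $\|\theta\|$ denote the distance from $\theta$ to $\Z$. For integers $J,P\geq1$ put
$$m_{J,P}(\theta)=\sum_{|j|<J}(1+P\|j\theta\|)^{-10}.$$
This function changes by a bounded factor when $\theta$ changes by at most $1/(PJ)$. We claim that if $P\geq4J$ and $\Gamma>2$, then
\begin{equation}\label{mean}
\int_0^1m_{J,P}(\theta)^\Gamma\,d\theta\lesssim1+J^{\Gamma-1}/P.
\end{equation}
Let $\nu(\theta)$ be the number of $1\leq j<J$ with $\|j\theta\|\leq1/P$. An arc of length $1/P$ contains
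$j\theta$ for at most $1+\nu(\theta)$ values $0\leq j<J$, so $m_{J,P}\lesssim1+\nu$. If $|j\theta-a|\leq1/P$ and
$|j'\theta-a'|\leq1/P$ with $1\leq j,j'<J$, then $|aj'-a'j|<1$, so $a/j=a'/j'$. Hence all the $j$ counted by $\nu(\theta)$ are multiples
of the denominator $l$ of a single reduced fraction. If $\nu(\theta)\geq\lambda\geq1$, it follows that $l\leq J/\lambda$ and
$\|l\theta\|\leq1/(P\lambda)$. The set of such $\theta$ has measure $O(J/(P\lambda^2))$, and summing over dyadic $\lambda\leq J$ gives \eqref{mean}.

\begin{proof}
Let $p=p_n(q)$ and $k=\lfloor d/h\rfloor$. Since $r\leq2$, we have $\Gamma:=h\gamma\geq h(q-2)/2>2$.
Let $J_1$ be a large power of two, and put $P_1=1$ and $\beta_1=2J_1$. For $2\leq i\leq k$ let $J_i$ be the least power of two with
$J_i^\Gamma\geq J_{i-1}^2$, and put
$$P_i=J_{i-1}^2/J_i,\qquad\beta_i=P_i\beta_{i-1}^2/2.$$
These are powers of two, bounded by a fixed power of $J_1$. They satisfy $\beta_i\geq2J_i$ and, for $i\geq 2$, $P_i\geq4J_i$.
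Write $\theta_i=\beta_i^2t/2$, so that $\beta_it=P_i\theta_{i-1}$ for $i\geq 2$. Let $\phi_i(x)=\sum_{l\in\Z}\phi(x-lP_i)$ and
\begin{align*}
u_i(x,t)&=\sum_{0\leq j<J_i}e(j\beta_ix-j^2\theta_i)\,\phi_i(x-j\beta_it),\\
U_i(x,t)&=\Big(\sum_{0\leq j<J_i}\phi_i(x-j\beta_it)^r\Big)^{1/r}.
\end{align*}
Form the tensor product in which each $u_i$ occupies $h$ of the $d$ space variables, with the factor $1$ in any that remain.
Multiply it by $\phi(t)\prod_{l=1}^d\phi(x_l/R)$, where $R$ is a sufficiently large fixed power of $J_1$. The terms of the expanded
product again satisfy \eqref{supp}. The functions $u_i$ and $U_i$ have period $P_i\leq R$ in $x$ and period $1$ in $t$, so \eqref{model} gives
\begin{equation}\label{per}
\int_0^1\prod_{i=1}^k\Big(\int_0^{P_i}|u_i|^qdx\Big)^hdt\lesssim_\epsilon
J_1^\epsilon\int_0^1\prod_{i=1}^k\Big(\int_0^{P_i}U_i^q\,dx\Big)^hdt .
\end{equation}

\medskip
\noindent
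We first bound the left side from below. Each $\theta_i$ is an integer multiple of $t$. So, by the pigeonhole principle, the set of $t\in[0,1]$ with
$\|\theta_i\|\leq cJ_i^{-2}$ for all $i$ has measure $\gtrsim\prod J_i^{-2}$. For such $t$, every $j^2\theta_i$ is within $c$ of $\Z$
and every $j\beta_it$ is within $1$ of $P_i\Z$. Hence $|u_i|\gtrsim J_i$ for those $x\in[0,1]$ with $\|\beta_ix\|\leq c/J_i$.
The left side of \eqref{per} is therefore at least a constant times $\prod_iJ_i^{h(q-1)-2}$.

\medskip
\noindent
On the right, $U_1^r\lesssim J_1$. For $i\geq2$ we have $U_i^r\lesssim m_i(t):=m_{J_i,P_i}(\theta_{i-1})$,
as one sees by comparing each $j$ with the index which minimises $\|x/P_i-j\theta_{i-1}\|$. Also $\int_0^{P_i}U_i^r\,dx\lesssim J_i$. So the
integral on the right of \eqref{per} is at most a constant times
$$J_1^\Gamma\prod_{i=1}^kJ_i^h\int_0^1\prod_{i=2}^km_i(t)^\Gamma\,dt.$$
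The product $\prod_{l>i}m_l$ has period $2/\beta_i^2\leq1/(\beta_iJ_i)$, and $m_i$ changes by a bounded factor on intervals of this length.
Hence the last integral is bounded by a constant times the product of the integrals of its factors. By \eqref{mean} this is
$O(\prod_{i\geq2}J_i^\Gamma J_{i-1}^{-2})$.

\medskip
\noindent
Since $q-2-\gamma=q/p-1\geq0$, we conclude that
$$(J_1\cdots J_k)^{h(q/p-1)}\lesssim_\epsilon J_1^\epsilon J_k^2 .$$
Now $J_k\approx J_1^{(2/\Gamma)^{k-1}}$. Letting $J_1\to\infty$ gives $h(q/p-1)\leq2(2/\Gamma)^{k-1}$.
\end{proof}

\section{Proof of Proposition \ref{pos}}

\noindent
We shall use three known facts. First, let $B$ be a symmetric convex body, let the sets $\xi_i+2B$ have bounded overlap, and let
$g_i$ have Fourier support in $\xi_i+B$. Then
\begin{equation}\label{HY}
\Big\|\sum_ig_i\Big\|_u\lesssim\Big\|\Big(\sum_i|g_i|^{u'}\Big)^{1/u'}\Big\|_u,\qquad2\leq u\leq\infty.
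\end{equation}
Indeed, the $g_i$ are reproduced by modulations of a single kernel. The sum of these convolutions maps $L^2(\ell^2)$ to $L^2$ and
$L^\infty(\ell^1)$ to $L^\infty$, and we may interpolate.

\medskip
\noindent
Second, let $g_\sigma$ have Fourier support in the $O(\Delta)$-neighbourhoods of boundedly overlapping caps $\sigma\subset\mathbb S^{n-1}$ of radius
$\approx\Delta^{1/2}$. Then
\begin{equation}\label{dec}
\Big\|\sum_\sigma g_\sigma\Big\|_p\lesssim_\epsilon\Delta^{-\epsilon}\Big(\sum_\sigma\|g_\sigma\|_p^v\Big)^{1/v},
\qquad v'=\frac{p(n-1)}{n+1}\geq2 .
\end{equation}
For $v=2$ this is the theorem of \cite{BD}. The general case follows by interpolation with $p=\infty$, since
the smooth projection to each individual cap is bounded on every $L^p$.

\medskip
\noindent
Third, there is $D=D(n)\geq1$ with the following property \cite{D,H}. Let $w$ be a measure of mass at most $1$ on a finite subset of $\R^n$, and
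let $\K$ be a family of its subsets, each cut out by at most $4n$ half-spaces. Then for $0<\lambda\leq1$ there is a subfamily of $O(\lambda^{-D})$
sets, a {\em $\lambda$-net}, such that every $K\in\K$ satisfies $w(K\triangle K')\leq\lambda$ for some $K'$ in the net.
This holds because $\K$ has bounded Vapnik--Chervonenkis dimension.

\medskip
\noindent
{\bf Cubes and amplitudes.} Fix $p\geq2$ and $\epsilon>0$, and put $\rho=\delta^{1/2}$. Implicit constants may depend on $n,p,q$ and $\epsilon$.
We write $X\lessapprox Y$ if $X\lesssim\delta^{-C\epsilon}Y$, with $C$ independent of $\epsilon$.

\medskip
\noindent
We may assume that $\Omega$ lies near $e_0=(0,\dots,0,1)$, above a cube in $\R^d$ whose side is a small dimensional constant.
Fix an integer $\Lambda\geq3^{d/\epsilon}$ and divide this cube repeatedly into $\Lambda^d$ children. Stop at a side
$s_*\in[C_0\rho,\Lambda C_0\rho)$, where $C_0=C_0(n)$ is large. From now on a {\em cube} is one of these, and we identify it with the part of $\Omega$ above it.
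There are $O(\log(1/\delta))$ generations, and the smallest cubes contain $O(1)$ points. For $S\subset\Omega$ put
$$f_S=\sum_{\alpha\in S}f_\alpha,\qquad A_S=\Big(\sum_{\alpha\in S}|f_\alpha|^r\Big)^{1/r}.$$

\noindent
Let $\tau$ be a cube of side $s$, and let $\omega$ be the point of the sphere above its centre. Define
$$|x|_\tau=\rho\,|x-(x\cdot\omega)\omega|+s\rho\,|x\cdot\omega|,\qquad
B_\tau=\{\zeta:|\zeta|\leq C\rho,\ |\zeta\cdot\omega|\leq Cs\rho\}.$$
The unit ball of $|\cdot|_\tau$ is the region in which two tubes of width $1/\rho$ cross at angle $s$, and $B_\tau$ is dual to it.
We have $E_\alpha\subset\alpha+B_\tau$ for $\alpha\in\tau$, and $|x|_\sigma\lesssim|x|_\tau$ for cubes $\sigma\subset\tau$. Put
$$a_\tau(x)=\sup_y\frac{A_\tau(y)}{(1+|x-y|_\tau)^{n+1}},\qquad a_\tau^*=\max_{\sigma\subset\tau}a_\sigma .$$
Then
\begin{equation}\label{slow}
a^*_\tau(x)\lesssim(1+|x-y|_\tau)^{n+1}a^*_\tau(y).
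\end{equation}
The $f_\alpha$ with $\alpha\in\tau$ are reproduced by modulations of one rapidly decaying kernel adapted to $|\cdot|_\tau$. By Minkowski's
inequality, $a_\tau$ is therefore dominated by the convolution of $A_\tau$ with an $L^1$-normalised multiple of $(1+|\cdot|_\tau)^{-n-1}$.
So, for $q\geq r$,
\begin{equation}\label{amp}
\sum_\tau\int a_\tau^q\lesssim\sum_\tau\int A_\tau^q\lesssim\log(1/\delta)\int A_\Omega^q.
\end{equation}

\medskip
\noindent
{\bf The inductive statement.} A {\em slab} with unit normal $e$ is a set $\{c\leq\xi\cdot e<c+\rho\}$. Let $\K_j(\tau)$ consist of the sets
$$K=\sigma\cap L_1\cap\dots\cap L_j,$$
where $\sigma\subset\tau$ is a cube and the $L_i$ are slabs whose normals satisfy $|e_i\cdot e_l|\leq1/(10n)$ for $0\leq i<l\leq j$.
Such a set lies near a $(d-j)$-dimensional section of the sphere. Put
$$\Phi_j^\tau=\max_{K\in\K_j(\tau)}|f_K|,\qquad I_Q(\tau,a)=\sum_{\sigma\subset\tau}\int\min\{a_\sigma,a\}^Q .$$
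Finally let $Q_j=p+g_j$, where
$$g_{d-1}=\frac p2,\qquad g_j=\frac{g_{j+1}}{16dp}\quad(0\leq j\leq d-2).$$

\begin{lemma}\label{key}
Let $p\geq4D+2$ and $0\leq j\leq d-1$. For every cube $\tau$ and all $a,H>0$,
$$\big|\{\Phi_j^\tau>H,\ a_\tau^*\leq a\}\big|\lessapprox H^{-Q_j}I_{Q_j}(\tau,a).$$
\end{lemma}

\begin{proof}
We use downward induction on $j$, and write $Q=Q_j$ and $Q'=Q_{j+1}$.

\medskip
\noindent
{\em Step 1: reduction to separated pairs.} For a cube $\tau$ which is not of the smallest size, let
$$\Psi_\tau=\max_{K\in\K_j(\tau)}\ \max_{\tau_1,\tau_2}\ \min\{|f_{K\cap\tau_1}|,|f_{K\cap\tau_2}|\},$$
where $\tau_1,\tau_2$ are non-adjacent children of $\tau$. Treat separately the children adjacent to the one with the largest contribution.
This gives $|f_K|\leq3^d\max_{\tau_1}|f_{K\cap\tau_1}|+\Lambda^d\Psi_\tau$ for $K\in\K_j(\tau)$. By iteration and the choice of $\Lambda$,
$$\Phi_j^\tau\lessapprox a_\tau^*+\max_{\sigma\subset\tau}\Psi_\sigma .$$
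The first term is dealt with by Chebyshev's inequality. Also $\sum_{\sigma\subset\tau}I_Q(\sigma,a)\lessapprox I_Q(\tau,a)$. So it suffices to show
that, for every $\tau$,
\begin{equation}\label{goal}
\big|\{\Psi_\tau>H,\ a_\tau^*\leq a\}\big|\lessapprox H^{-Q}I_Q(\tau,a).
\end{equation}
There are $O(1)$ pairs $\tau_1,\tau_2$, and we fix one of them. Let $s$ be the side of $\tau$ and let $\Delta=s\rho$.

\medskip
\noindent
Let $V=\{|x-x_0|_\tau\leq1\}$ and $V^*=\{|x-x_0|_\tau\leq C\delta^{-\epsilon}\}$. Suppose that $a_\tau^*(x_0)\leq b\leq H$, and write $t=b/H$.
In Steps 2 to 5 we prove that
\begin{equation}\label{local}
\big|V\cap\{\Psi_\tau>H\}\big|\lessapprox t^Q|V|+t^{-\beta}\big|V^*\cap\{\Phi^\tau_{j+1}>cHt^\beta\}\big|,
\qquad\beta=\frac{g_{j+1}}{2p},
\end{equation}
where the last term is absent if $j=d-1$.

\medskip
\noindent
{\em Step 2: localisation, and removal of the maximum over $K$.} Choose $\psi$ with Fourier support in $B_\tau$, with $|\psi|\geq1$ on $V$, and with
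$|\psi(x)|\lesssim_M(1+|x-x_0|_\tau)^{-M}$ for all $M$. Put $F_\alpha=\psi f_\alpha$ and $F_S=\psi f_S$.
After enlarging the constant in $B_\tau$, each $F_\alpha$ with $\alpha\in\tau$ has Fourier support in $\alpha+B_\tau$. Moreover
\begin{equation}\label{decay}
|\psi(x)|A_\tau(x)\lesssim_Mb\,(1+|x-x_0|_\tau)^{-M}.
\end{equation}
Hence, for a small constant $c$, the measure
$$w(S)=c\,b^{-r}|V|^{-1}\sum_{\alpha\in S}\|F_\alpha\|_r^r$$
on $\tau$ has mass at most $1$. Apply \eqref{HY} with $B$ a ball of radius $O(\rho)$, and then the inequalities of Minkowski and Bernstein. This gives
\begin{equation}\label{basic}
\|F_S\|_p\lesssim\Big(\sum_{\alpha\in S}\|F_\alpha\|_p^r\Big)^{1/r}\lesssim b\,|V|^{1/p}\,w(S)^{1/r}\qquad(S\subset\tau).
\end{equation}

\noindent
Let $0<\lambda\leq1$. For each $k\geq0$ choose a $2^{-k}\lambda$-net in $\K_j(\tau)$, and let $K_k$ be the member approximating $K$.
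For large $k$ we have $w(K\triangle K_k)=0$. The pair $(K_k,K_{k+1})$ takes $O((2^k/\lambda)^{2D})$ values, and
$w(K_k\triangle K_{k+1})\leq2^{1-k}\lambda$. We telescope, and bound the maximum at each level by an $\ell^p$ sum. By \eqref{basic}, for $i=1,2$,
$$\Big\|\max_K|F_{K\cap\tau_i}-F_{K_0\cap\tau_i}|\Big\|_p\lesssim b\,|V|^{1/p}\sum_{k\geq0}(2^{-k}\lambda)^{1/r-2D/p}
\lesssim b\,|V|^{1/p}\lambda^{1/2},$$
since $1/r-2D/p\geq1/2$. Therefore
\begin{equation}\label{net}
\big|V\cap\{\Psi_\tau>H\}\big|\lesssim t^p\lambda^{p/2}|V|+\lambda^{-D}\max_{K\in\K_j(\tau)}|Y_K|,
\end{equation}
where $Y_K$ is the set of points of $V$ at which both $|F_{K\cap\tau_1}|$ and $|F_{K\cap\tau_2}|$ exceed $H/2$. We now fix $K$.

\medskip
\noindent
{\em Step 3: the case $j=d-1$.} We claim that the sets $\alpha+\alpha'+4B_\tau$, with $\alpha\in K\cap\tau_1$ and $\alpha'\in K\cap\tau_2$,
have bounded overlap. Write $z=\alpha+\alpha'$ and $y=\alpha-\alpha'$. Then $y\cdot z=0$, $|y|^2+|z|^2=4$ and $|y|\approx s$.
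Suppose that another pair gives $\tilde z,\tilde y$ with $z-\tilde z\in8B_\tau$. Since $z+\tilde z=4\omega+O(s)$, we have
$|z|^2-|\tilde z|^2=O(s\rho)$, and so $|y|-|\tilde y|=O(\rho)$. Both $y$ and $\tilde y$ have components $O(\rho)$ along the $n-1$
almost orthonormal vectors $z/|z|,e_1,\dots,e_{d-1}$. Hence $\tilde y=\pm y+O(\rho)$, and the claim follows.

\medskip
\noindent
Now apply \eqref{HY} to the products $F_\alpha F_{\alpha'}$. With \eqref{decay} this gives
$\|F_{K\cap\tau_1}F_{K\cap\tau_2}\|_p\lesssim b^2|V|^{1/p}$, and so
\begin{equation}\label{curve}
|Y_K|\lesssim t^{2p}|V|.
\end{equation}
Taking $\lambda=t$ in \eqref{net} proves \eqref{local} with $Q=3p/2$. In Steps 4 and 5 we assume that $j\leq d-2$.

\medskip
\noindent
{\em Step 4: light cubes.} Divide $\tau_1$ and $\tau_2$ into cubes $\sigma$ of the largest side not exceeding $(ss_*)^{1/2}$.
This side is comparable to $\Delta^{1/2}$. Put $w_\sigma=w(K\cap\sigma)$ and $\eta=t^{\beta/8}$.
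Call $\sigma$ {\em light} if $w_\sigma\leq\eta$, and {\em heavy} otherwise.
Each $F_\alpha$ has Fourier support within $O(\Delta)$ of the sphere. So \eqref{dec} and \eqref{basic} give
$$\Big\|\sum_{\sigma\subset\tau_i\ \mathrm{light}}F_{K\cap\sigma}\Big\|_p\lessapprox
b\,|V|^{1/p}\Big(\sum_{\sigma\ \mathrm{light}}w_\sigma^{v/r}\Big)^{1/v}\leq b\,|V|^{1/p}\,\eta^{2/(dp)},$$
because $1/r-1/v=2/(dp)$. Outside a set of measure $\lessapprox t^p\eta^{2/d}|V|$, both light sums thus have modulus at most $H/4$.
Since $\sum w_\sigma\leq1$, at every other point of $Y_K$ there are heavy cubes $\sigma\subset\tau_1$ and $\sigma'\subset\tau_2$ with
\begin{equation}\label{heavy}
|F_{K\cap\sigma}F_{K\cap\sigma'}|>H^2w_\sigma w_{\sigma'}/16 .
\end{equation}
There are at most $\eta^{-2}$ such pairs.

\medskip
\noindent
{\em Step 5: a pair of heavy cubes.} Fix such a pair, and choose $\alpha\in K\cap\sigma$ and $\alpha'\in K\cap\sigma'$. Let
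$e_{j+1}=(\alpha-\alpha')/|\alpha-\alpha'|$. The two points lie in the same $j$ slabs, are at least $C_0\rho$ apart, and are close to $e_0$.
So $|e_{j+1}\cdot e_i|\leq1/(10n)$ for $0\leq i\leq j$. Let $L^l=\{l\rho\leq\xi\cdot e_{j+1}<(l+1)\rho\}$ for $l\in\Z$, and put
$$G_l=F_{K\cap\sigma\cap L^l},\qquad G'_l=F_{K\cap\sigma'\cap L^l}.$$
The index sets here belong to $\K_{j+1}(\tau)$, so $|G_l|,|G_l'|\lesssim\Phi^\tau_{j+1}$.

\medskip
\noindent
Foliate $\R^n$ by planes $\Pi=\{z+y_1\alpha+y_2\alpha'\}$, and use $y=(y_1,y_2)$ as coordinates on each. Since $|\alpha-\alpha'|\approx s$, we have
$|y_1\alpha+y_2\alpha'|_\tau\approx\Delta|y|$. Put $\Delta_1=\rho|\alpha-\alpha'|\approx\Delta$. On the Fourier support of $G_l$ we have
$\xi\cdot\alpha=1+O(\Delta)$ and $\xi\cdot(\alpha-\alpha')=l\Delta_1+O(\Delta)$.
So the restriction of $G_l$ to $\Pi$ has Fourier support within $O(\Delta)$ of $(1,1-l\Delta_1)$.
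Similarly the restriction of $G'_{l'}$ has Fourier support within $O(\Delta)$ of $(1+l'\Delta_1,1)$.

\medskip
\noindent
Let $H'=Ht^\beta$, and note that $H'\geq b$. Call $\Pi$ {\em bad} if some $|G_l|$ or $|G'_l|$ exceeds $H'$ somewhere on $\Pi$.
By Bernstein's inequality, that function then exceeds $H'/2$ on a disc of radius $c/\Delta$ about a point where it attains its maximum on $\Pi$.
By \eqref{decay} and the bound $\#\Omega\lesssim\delta^{-n}$, this disc lies in $V^*$. Its area is at least a constant times that of $V\cap\Pi$.
By Fubini's theorem, the bad planes therefore meet $V$ in a set of measure
\begin{equation}\label{bad}
\lesssim\big|V^*\cap\{\Phi^\tau_{j+1}>cH'\}\big|.
\end{equation}

\noindent
On each remaining plane, apply \eqref{HY} in two dimensions to the products $G_lG'_{l'}$, with $u=(p+1)/2$. Since $r/u'=p/(p+1)$, on such a plane
$$\|(G_l)\|_{\ell^{u'}}\leq\|(G_l)\|_{\ell^r}^{p/(p+1)}(H')^{1/(p+1)},$$
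and likewise for $(G'_l)$. Hence
$$\int_\Pi|F_{K\cap\sigma}F_{K\cap\sigma'}|^u\lesssim H'\int_\Pi\|(G_l)\|_{\ell^r}^{p/2}\,\|(G'_l)\|_{\ell^r}^{p/2}.$$
By Minkowski's inequality and \eqref{basic}, the norm of $(G_l)$ in $L^p(\R^n;\ell^r)$ is $O(b|V|^{1/p}w_\sigma^{1/r})$.
So, by Cauchy--Schwarz, the integral of the right side over all planes is $O(H'b^p|V|(w_\sigma w_{\sigma'})^{(p-1)/2})$.
It follows that, off the bad planes, \eqref{heavy} holds on a set of measure
$$\lesssim t^p\,\frac{H'}{H}\,\frac{|V|}{w_\sigma w_{\sigma'}}\leq t^{p+\beta}\eta^{-2}|V|.$$

\noindent
Adding this and \eqref{bad} over the heavy pairs, and using Step 4, we obtain
$$|Y_K|\lessapprox t^p\big(t^{\beta/(4d)}+t^{\beta/2}\big)|V|+t^{-\beta/4}\big|V^*\cap\{\Phi^\tau_{j+1}>cHt^\beta\}\big|.$$
Now take $\lambda=t^{\beta/(8dD)}$ in \eqref{net}. Since $p/2\geq D$ and $Q=p+\beta/(8d)$, this proves \eqref{local}.

\medskip
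\noindent
{\em Step 6: summation.} We may assume that $A_\tau$ is not identically zero. Cover $\R^n$ by boundedly overlapping sets $V$ as above, and keep those which
meet $\{a^*_\tau\leq a\}$. For each of them let $b$ be the least power of two with $b\geq a_\tau^*(x_0)$.
By \eqref{slow}, we have $b\lesssim a$, $a^*_\tau\approx b$ on $V$, and $a^*_\tau\lessapprox b$ on $V^*$.
If $b>H$ we use the trivial bound $|V|\leq t^Q|V|$, and otherwise we use \eqref{local}. The terms $t^Q|V|$ add up to at most a constant times
$$H^{-Q}\int\min\{a_\tau^*,a\}^Q\leq H^{-Q}I_Q(\tau,a).$$
This proves \eqref{goal} when $j=d-1$.

\medskip
\noindent
If $j\leq d-2$, consider the last terms in \eqref{local} for a fixed value of $b$. The sets $V^*$ have overlap $\lessapprox1$.
By the inductive hypothesis, these terms add up to
$$\lessapprox t^{-\beta}(Ht^\beta)^{-Q'}I_{Q'}(\tau,b)=t^{Q'-\beta(Q'+1)}\,b^{-Q'}I_{Q'}(\tau,b).$$
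We have $\beta(Q'+2)\leq2p\beta=g_{j+1}$, so $Q'-\beta(Q'+1)\geq p+\beta\geq Q$. The last expression is thus at most
$H^{-Q}b^{Q-Q'}I_{Q'}(\tau,b)$. Finally, since $Q<Q'$,
$$\sum_{b\lesssim a\ \mathrm{dyadic}}b^{Q-Q'}\min\{a_\sigma,b\}^{Q'}\lesssim\min\{a_\sigma,a\}^Q .$$
Summing in $b$ gives \eqref{goal}, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
Let $p\geq4D+2$. Apply Lemma \ref{key} to the largest cube, with $j=0$ and $a=H$, and add the measure of $\{a^*_\tau>H\}$. This gives
$$\big|\{|f_\Omega|>H\}\big|\lessapprox\sum_\sigma\int\min\{1,a_\sigma/H\}^{Q_0}.$$
Let $r\leq q<Q_0$. Integrating against $H^{q-1}dH$ and using \eqref{amp}, we get
$$\int|f_\Omega|^q\lessapprox\sum_\sigma\int a_\sigma^q\lessapprox\int A_\Omega^q .$$
As $\epsilon$ is arbitrary, this is \eqref{main}. Since
$$Q_0=p+\tfrac12(16d)^{2-n}\,p^{3-n},$$
for $n\geq3$ and large $q$ we may take $p=q-\frac14(16d)^{2-n}q^{3-n}$.

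\medskip
\noindent
When $n=2$ we have $j=d-1=0$. To estimate $f_\Omega$, Step 1 requires only the single set $K=\tau$ in the definition of $\Psi_\tau$.
No net is then needed, and \eqref{curve} gives the same conclusion with $2p$ in place of $Q_0$, for every $p\geq2$.
Hence $p_2(q)\leq q/2$ for $q\geq4$. The reverse inequality is trivial for $q=4$. For $q>4$ it follows by applying \eqref{model} to a single fan with $\beta=1$:
by \eqref{fan1} and \eqref{fan3} we get $q-4\leq\max\{0,\gamma-1\}$, that is, $p\geq q/2$.

\medskip
\noindent
The final assertion of the proposition now follows from Proposition \ref{small} with $h=1$.
\end{proof}

\medskip
\noindent
{\bf Remark.} For $n\geq3$ we have found the order of $q-p_n(q)$, but not the exact value of $p_n(q)$ at any $q>2n/(n-1)$.
The positive result needs $q$ to be large, because of the nets in Step 2, and we have not tried to remove its factor $\delta^{-\epsilon}$.
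The examples of Section \ref{s2} lose a power which tends to zero as $q$ decreases to $2n/(n-1)$, so they say nothing about the critical inequality itself.

\end{document}
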